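\documentclass{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Muon $g-2$ and rare $B$ decays in a left-right model with an inverse seesaw mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the muon anomalous magnetic moment can be in the left-right model with an inverse seesaw mechanism. The chirally enhanced one-loop contribution $\delta a_\mu$ is obtained in closed form, without expanding in the neutrino or gauge boson mixing. We show that the Dirac neutrino masses which generate it are bounded by leptonic $B$ decays for every right-handed quark mixing matrix. This excludes the proposed explanation of $\delta a_\mu\simeq2.5\times10^{-9}$ by a sub-TeV charged Higgs boson. For flavor-diagonal lepton couplings and a right-handed scale of at least $10$~TeV, that value requires $m_{H^\pm}\gtrsim18$~TeV, and the present central value requires $m_{H^\pm}\gtrsim7$~TeV. We construct heavy solutions which reach about half of the upper bound. They exist for both neutrino mass orderings, respect the nonunitarity and $B_{s,d}\to\mu^+\mu^-$ data, and have negligible lepton flavor violation.
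\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations require an extension of the Standard Model (SM). In the inverse seesaw mechanism~\cite{MV}, small neutrino masses are compatible with large neutrino Yukawa couplings, which can then affect the muon anomalous magnetic moment $a_\mu=(g_\mu-2)/2$.

The difference between the measured and predicted values of $a_\mu$ was $(2.51\pm0.59)\times10^{-9}$ in 2021~\cite{g2old}. With the final Fermilab result~\cite{g2new} and the updated SM prediction~\cite{WP}, it is
\begin{equation}\label{Eq:data}
a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}.
\end{equation}
It is therefore useful to know the range of values that a model can produce.

We study this question in the left-right model with an inverse seesaw (LRIS) of Ref.~\cite{model}. Ashry, Ezzat and Khalil~\cite{AEK} found in a numerical scan that the 2021 value can be reproduced by a charged Higgs boson of a few hundred GeV, in agreement with lepton flavor violation (LFV) limits and for normal neutrino mass ordering. They neglected $W$--$W'$ mixing and the $SU(2)_R$ doublet component of $H^\pm$. Hue {\it et al.}\ included both effects and studied LFV Higgs and $Z$ decays~\cite{Hue24}. More recently they obtained $\delta a_\mu\sim10^{-9}$ with suppressed LFV in a version with gauged $L_\mu-L_\tau$~\cite{Hue26}. A related doublet model was considered in Ref.~\cite{ZGM}, and loop contributions to $b\to s\mu^+\mu^-$ in the LRIS in Ref.~\cite{DK}.

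The neutral partners of $H^\pm$ change quark flavor at tree level. The resulting meson mixing bounds are well known~\cite{ZAJM,BBGH}, but they depend on the right-handed quark mixing matrix $V_R$, which is free in the absence of parity symmetry. Our main observation is that the constraint from $B_{s,d}\to\mu\ell$ cannot be removed by any choice of $V_R$, and that it acts on the same couplings as $\delta a_\mu$. The resulting bounds are Eqs.~(\ref{Eq:main}) and~(\ref{Eq:general}). To our knowledge they have not been obtained before.

In Sec.~\ref{Sec:model} we collect the required couplings, and in Sec.~\ref{Sec:amu} we derive the closed form of $\delta a_\mu$. The bounds are derived in Sec.~\ref{Sec:B}. Section~\ref{Sec:LFV} treats LFV and gives explicit solutions. We conclude in Sec.~\ref{Sec:concl}.

\section{\label{Sec:model}The Left-Right Model with an Inverse Seesaw}

The gauge group is $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The scalars are a bidoublet and a right-handed doublet,
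\begin{equation}
\phi=\begin{pmatrix}\phi_1^0&\phi_1^+\\ \phi_2^-&\phi_2^0\end{pmatrix},\quad
\chi_R=\begin{pmatrix}\chi_R^+\\ \chi_R^0\end{pmatrix},\quad
\langle\phi\rangle=\frac{v}{\sqrt2}\,{\rm diag}(s_\beta,c_\beta),\quad
\langle\chi_R^0\rangle=\frac{v_R}{\sqrt2},
\end{equation}
where $v=246$~GeV, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. As in Ref.~\cite{AEK}, the vacuum expectation values are real and $0<\beta<\pi/4$. We abbreviate
\begin{equation}
s=\sin2\beta,\qquad c=\cos2\beta,\qquad \epsilon=vc/v_R,\qquad u^2=v_R^2+v^2c^2 .
\end{equation}
With $\tilde\phi=\tau_2\phi^*\tau_2$ and $\tilde\chi_R=i\tau_2\chi_R^*$, the fermion masses come from
\begin{equation}\label{Eq:yuk}
-\mathcal L=\bar L_L(y\phi+\tilde y\tilde\phi)L_R+\bar Q_L(y^Q\phi+\tilde y^Q\tilde\phi)Q_R+\bar L_R\tilde\chi_R\,y^sS_L+\tfrac12\overline{S_L^c}\,\mu^sS_L+{\rm H.c.}
\end{equation}
Gauge invariance requires the three fields $S_L$ to have $B-L=0$, as in Ref.~\cite{Hue24}. The $\mathbb Z_2$-odd singlets of the model play no role here.

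We use the basis in which the charged lepton mass matrix $M_\ell$ is diagonal and positive. The Yukawa matrices are fixed by $M_\ell$ and the Dirac neutrino mass matrix $M_D$:
\begin{equation}\label{Eq:y}
y=\frac{\sqrt2}{vc}(c_\beta M_\ell-s_\beta M_D),\qquad
\tilde y=\frac{\sqrt2}{vc}(c_\beta M_D-s_\beta M_\ell).
\end{equation}
The small matrix $\mu^s$ enters lepton number conserving amplitudes only at second order, and we set it to zero until Sec.~\ref{Sec:LFV}. The neutral mass term is then $(\bar\nu_L,\bar S_L)\mathcal M\nu_R$, and we define
\begin{equation}
\mathcal M=\begin{pmatrix}M_D\\ M_S\end{pmatrix},\qquad
M_S=\frac{v_R}{\sqrt2}y^{s\dagger},\qquad
M=(\mathcal M^\dagger\mathcal M)^{1/2},\qquad \Theta=M_DM^{-1}.
\end{equation}
The eigenvalues of $M$ are the masses of three heavy Dirac neutrinos. The columns of $\mathcal MM^{-1}$ are orthonormal, so the light neutrino mixing matrix $N$ satisfies $NN^\dagger=1-\Theta\Theta^\dagger$ exactly. For $\theta_\ell^2=(\Theta\Theta^\dagger)_{\ell\ell}$ we take as input the $95\%$ C.L.\ limits of the general seesaw fit~\cite{NU},
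\begin{equation}\label{Eq:NU}
\theta_e^2\le2.8\times10^{-3},\qquad \theta_\mu^2\le2.8\times10^{-4},\qquad \theta_\tau^2\le1.8\times10^{-3}.
\end{equation}

The physical charged scalar and its mass $m_H\equiv m_{H^\pm}$ are~\cite{model,AEK}
\begin{equation}\label{Eq:mH}
H^+=\frac{v_R}{u}\big(s_\beta\phi_1^++c_\beta\phi_2^+-\epsilon\chi_R^+\big),\qquad m_H^2=\frac{\alpha u^2}{2c},
\end{equation}
where $\alpha=\alpha_3-\alpha_2$ is a quartic coupling of the scalar potential. The charged lepton terms of Eq.~(\ref{Eq:yuk}) include $\bar\nu_L(y\phi_1^+-\tilde y\phi_2^+)e_R+\bar e_L(y\phi_2^--\tilde y\phi_1^-)\nu_R-\bar S_Ly^{s\dagger}e_R\chi_R^+$. Projecting them on $H^\pm$ gives $-\mathcal L\supset\bar e_LY_L\nu_RH^-+(\bar\nu_L,\bar S_L)Y_Re_RH^++{\rm H.c.}$, with
\begin{equation}\label{Eq:YLR}
Y_L=k\,(M_\ell-sM_D),\qquad
Y_R=k\begin{pmatrix}sM_\ell-M_D\\ \epsilon^2M_S\end{pmatrix},\qquad
k=\frac{\sqrt2\,v_R}{u\,vc}.
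\end{equation}

The charged currents are $\mathcal L\supset\sum_{A=L,R}\frac{g_A}{\sqrt2}\bar\nu_A\gamma^\mu e_AW^+_{A\mu}+{\rm H.c.}$, and the $(W_L,W_R)$ mass matrix is
\begin{equation}
\frac14\begin{pmatrix}g_L^2v^2&-g_Lg_Rv^2s\\ -g_Lg_Rv^2s&g_R^2(v^2+v_R^2)\end{pmatrix}.
\end{equation}
Its determinant is $m_W^2m_{W'}^2=g_L^2g_R^2v^2u^2/16$. For $W=W_L\cos\xi+W_R\sin\xi$, the off-diagonal element therefore gives
\begin{equation}\label{Eq:xi}
\frac{g_Lg_R}{2}\sin\xi\cos\xi=\frac{2s}{u^2}\,\frac{m_W^2m_{W'}^2}{m_{W'}^2-m_W^2}.
\end{equation}

Finally, the neutral partner of $H^\pm$ is $\varphi^0=c_\beta\phi_1^{0*}-s_\beta\phi_2^0=(H^0+iA)/\sqrt2$. From Eq.~(\ref{Eq:y}) and its quark analog, $-\mathcal L\supset\varphi^0(\bar e_LY^ee_R+\bar d_LY^dd_R)+{\rm H.c.}$, where
\begin{equation}\label{Eq:Y0}
Y^e=\frac{\sqrt2}{vc}(M_D-sM_\ell),\qquad
Y^d=\frac{\sqrt2}{vc}(X-sM_d),\qquad X=V^\dagger M_uV_R .
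\end{equation}
Here $V$ is the CKM matrix and $M_{u,d}$ are diagonal. We denote by $m_0^2$ the larger of the $H^0H^0$ and $AA$ entries of the scalar mass matrices. Both entries equal $m_H^2$ up to quartic couplings times $v^2$~\cite{model}.

\section{\label{Sec:amu}LRIS Contributions to the Muon Magnetic Moment}

Throughout, $\delta a_\mu$ denotes the one-loop contribution of first order in the charged lepton masses, that is, the chirally enhanced part. Diagrams with neutral bosons contain an internal charged lepton and start at second order. Hence only $H^\pm$, $W$ and $W'$ contribute.

Consider a neutral fermion $F$ of mass $m_F$, with scalar couplings $-\mathcal L=a\,\bar\mu_LF_RH^-+b\,\bar F_L\mu_RH^++{\rm H.c.}$ and vector couplings $\mathcal L=\bar F\gamma^\nu(g^LP_L+g^RP_R)\mu\,W^+_\nu+{\rm H.c.}$ Its contribution is~\cite{Lev,CHS}
\begin{equation}\label{Eq:gen}
\delta a_\mu=-\frac{m_\mu m_F}{8\pi^2}\Big[{\rm Re}(ab)\,f(m_F^2)+{\rm Re}(g^{L*}g^R)\,w_W(m_F^2)\Big],
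\end{equation}
where, with $\Delta_B=zm_B^2+(1-z)t$ for a boson $B$,
\begin{equation}
f(t)=\int_0^1\frac{z(1-z)}{\Delta_H}\,dz,\qquad
w_W(t)=\frac1{2m_W^2}+3\int_0^1\frac{z^2}{\Delta_W}\,dz .
\end{equation}
These are the functions $2f_S/m_H^2$ and $2f_V/m_W^2$ of Ref.~\cite{Hue26}.

Using the singular value decomposition of $\mathcal M$, the sum of $m_F\,ab\,f$ over the heavy neutrinos is $[Y_Lf(M^2)\mathcal M^\dagger Y_R]_{\mu\mu}$. At this order we set $M_\ell=0$ in Eq.~(\ref{Eq:YLR}), so that
\begin{equation}
Y_L=-ksM_D,\qquad \mathcal M^\dagger Y_R=-k\big[(1+\epsilon^2)M_D^\dagger M_D-\epsilon^2M^2\big].
\end{equation}
Since $k^2(1+\epsilon^2)=2/(v^2c^2)$ and $k^2\epsilon^2=2/u^2$, the charged Higgs contribution is
\begin{equation}\label{Eq:aH}
\delta a_\mu^{H^\pm}=-\frac{m_\mu s}{4\pi^2}\,{\rm Re}\bigg[\frac{M_Df(M^2)M_D^\dagger M_D}{v^2c^2}-\frac{M_DM^2f(M^2)}{u^2}\bigg]_{\mu\mu}.
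\end{equation}
For the gauge bosons, the corresponding sum is $\frac12g_Lg_R\sin\xi\cos\xi\,[M_D(w_W-w_{W'})]_{\mu\mu}$, evaluated at $t=M^2$. Equation~(\ref{Eq:xi}) and $\Delta_{W'}-\Delta_W=z(m_{W'}^2-m_W^2)$ then give
\begin{equation}\label{Eq:aW}
\delta a_\mu^{W,W'}=-\frac{m_\mu s}{4\pi^2u^2}\,{\rm Re}\Big[M_D\big(\tfrac12+\Phi_W(M^2)\big)\Big]_{\mu\mu},\qquad
\Phi_W(t)=\int_0^1\frac{3z^3m_W^2m_{W'}^2}{\Delta_W\Delta_{W'}}\,dz .
\end{equation}
The constant $\frac12$ combines with the last term of Eq.~(\ref{Eq:aH}) into
\begin{equation}
\Phi_H(t)=\tfrac12-tf(t)=\int_0^1\frac{z^2m_H^2}{\Delta_H}\,dz .
\end{equation}
With $\Phi=\Phi_H+\Phi_W$, the total is
\begin{equation}\label{Eq:master}
\delta a_\mu=-\frac{m_\mu s}{4\pi^2}\,{\rm Re}\bigg[\frac{M_D\,\Phi(M^2)}{u^2}+\frac{M_D\,f(M^2)\,M_D^\dagger M_D}{v^2c^2}\bigg]_{\mu\mu}.
\end{equation}
This holds for arbitrary complex $M_D$ and $M_S$, for any $g_R$, and to all orders in $\Theta$ and $v/v_R$. The electron result follows from $\mu\to e$.

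The term cubic in $M_D$ is the mechanism of Ref.~\cite{AEK}. For diagonal matrices it agrees with Eq.~(44) of Ref.~\cite{Hue26}. The gauge part of the linear term is familiar from the electron electric dipole moment in left-right models~\cite{NST}.

The advantage of Eq.~(\ref{Eq:master}) is that all its loop functions are positive and easily bounded. From $\Delta_B\ge zm_B^2$, $\Delta_B\ge(1-z)t$ and $\Delta_B\ge2m_B\sqrt{z(1-z)t}$, together with $\int_0^1z^{3/2}(1-z)^{-1/2}dz=3\pi/8$, we find
\begin{equation}\label{Eq:loopb}
f\le\frac1{2m_H^2},\quad tf\le\frac12,\quad \Phi_H\le\frac12,\quad \Phi_W\le\frac32,\quad
\sqrt t\,\Phi_H\le\frac{3\pi}{16}m_H,\quad \sqrt t\,\Phi_W\le\frac{9\pi}{16}m_W .
\end{equation}

We call the lepton sector \emph{aligned} if the muon direction $(0,1,0)^T$ is an eigenvector of both $M_D^\dagger M_D$ and $M_S^\dagger M_S$. This class contains the textures used in Refs.~\cite{AEK,Hue24,Hue26}. In the first two, $M_S$ is diagonal and the columns of $M_D$ are multiples of distinct columns of $U_{\rm PMNS}$. In the third, both matrices are diagonal. For an aligned sector, let $M_\mu=M_{\mu\mu}$ and define the effective Yukawa coupling $Y$ by $Y^2=2(M_D^\dagger M_D)_{\mu\mu}/(v^2c^2)$. Then
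\begin{equation}\label{Eq:aligned}
\delta a_\mu=-\frac{m_\mu s}{4\pi^2}\,{\rm Re}(M_D)_{\mu\mu}\bigg[\frac{\Phi(M_\mu^2)}{u^2}+\frac{Y^2}{2}f(M_\mu^2)\bigg].
\end{equation}

\section{\label{Sec:B}Rare $B$ Decay Constraints}

We first show that the flavor changing couplings of the $b$ quark in Eq.~(\ref{Eq:Y0}) cannot all be small. The matrix $G=XX^\dagger=V^\dagger M_u^2V$ does not depend on $V_R$. Let $\rho_q^2=|X_{qb}|^2+|X_{bq}|^2$ for $q=d,s$. Applying the Cauchy--Schwarz inequality to $G_{sb}=X_{sb}X_{bb}^*+X_{ss}X_{bs}^*+X_{sd}X_{bd}^*$ gives
\begin{equation}
|G_{sb}|\le\sqrt{G_{bb}+G_{ss}}\;\rho_s+\sqrt{G_{ss}}\;\rho_d .
\end{equation}
Up to relative corrections of order $m_c^2/m_t^2\sim10^{-5}$, we have $|G_{sb}|=m_t^2|V_{tb}V_{ts}|$ and $G_{bb}+G_{ss}\le m_t^2$. Also, $G_{ss}\le m_t^2|V_{ts}|^2+m_c^2\le(0.042\,m_t)^2$. Hence, for every unitary $V_R$,
\begin{equation}\label{Eq:sum}
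\rho_s+0.042\,\rho_d\ge m_t|V_{tb}V_{ts}| .
\end{equation}

Next we integrate out $H^0$ and $A$ at tree level. Only the pseudoscalar quark density annihilates a $B_q$ meson, and its interaction is
\begin{equation}\label{Eq:Leff}
\mathcal L_{\rm eff}=\tfrac14(\bar q\gamma_5b)\,\bar\ell\big[(p_--p_+)Y^e_{\ell\ell'}P_R+(p_-+p_+)Y^{e*}_{\ell'\ell}P_L\big]\ell',
\end{equation}
where $p_-=(Y^d_{qb}-Y^{d*}_{bq})/m_{H^0}^2$ and $p_+=(Y^d_{qb}+Y^{d*}_{bq})/m_A^2$. The parallelogram identity gives
\begin{equation}\label{Eq:par}
|p_-|^2+|p_+|^2\ge\frac{4\rho_q^2}{v^2c^2m_0^4}.
\end{equation}
If $H^0$ mixes with the other CP-even scalars, $1/m_{H^0}^2$ is replaced by a diagonal entry of the inverse mass matrix. For a positive matrix this is at least the inverse of the diagonal entry, so Eq.~(\ref{Eq:par}) still holds. The mixing also shifts $Y^e_{\mu\mu}$ by a term proportional to $m_\mu$, which affects $\delta a_\mu$ only at second order in the lepton masses.

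The SM amplitude for $B_s\to\mu^+\mu^-$ is equivalent to an operator $(\bar s\gamma_5b)(\bar\mu\gamma_5\mu)$ with a coefficient $C_{\rm SM}$ of modulus
\begin{equation}
|C_{\rm SM}|=\frac{\alpha_{\rm em}|V_{tb}V_{ts}C_{10}|}{2\pi v^2}\,\frac{m_\mu(m_b+m_s)}{m_{B_s}^2}.
\end{equation}
We write Eq.~(\ref{Eq:Leff}) as $C_{\rm SM}(\bar q\gamma_5b)\,\bar\ell(S+P\gamma_5)\ell'$. For the final state $\mu\ell$ we set $\sigma_{q\ell}^2=|S|^2+|P|^2$, summed over the two charge assignments if $\ell\ne\mu$. The lepton couplings enter through
\begin{equation}\label{Eq:kappa}
\kappa_\mu=\frac{|(M_D)_{\mu\mu}-sm_\mu|}{c^2m_0^2},\qquad
\kappa_\ell=\frac{\sqrt{|(M_D)_{\mu\ell}|^2+|(M_D)_{\ell\mu}|^2}}{c^2m_0^2}\quad(\ell=e,\tau).
\end{equation}
In all three cases, Eqs.~(\ref{Eq:Leff}) and~(\ref{Eq:par}) give
\begin{equation}
\sigma_{q\ell}^2=\frac{|p_-|^2+|p_+|^2}{16|C_{\rm SM}|^2}\,\frac{2c^2m_0^4\kappa_\ell^2}{v^2}\ge\frac{\rho_q^2\kappa_\ell^2}{2v^4|C_{\rm SM}|^2}.
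\end{equation}
Combining this with Eq.~(\ref{Eq:sum}) eliminates $V_R$:
\begin{equation}\label{Eq:kb}
\kappa_\ell\le\frac{\kappa_0}{\sqrt2}\big(\sigma_{s\ell}+0.042\,\sigma_{d\ell}\big),\qquad
\kappa_0=\frac{\alpha_{\rm em}|C_{10}|m_\mu}{\pi m_{B_s}^2}\,\frac{m_b+m_s}{m_t}\simeq6.6\times10^{-7}~{\rm GeV}^{-1}.
\end{equation}
We used $\alpha_{\rm em}=1/128$, $|C_{10}|=4.2$ and $m_t/(m_b+m_s)=58$. The quark masses are taken at a common scale, which accounts for the QCD running of the scalar operator. Electroweak and Yukawa running are neglected.

The quantities $\sigma_{q\ell}$ are limited by data. The initial $B_s\to\mu^+\mu^-$ rate relative to the SM is $R_s=|1+P|^2+|S|^2$. The triangle inequality gives $\sigma_{s\mu}\le1+\sqrt{R_s}$, which allows for any cancellation against the SM amplitude. If new loops rescale the axial amplitude by a factor $P_0$, the $1$ is replaced by $|P_0|$. We use $P_0=1$, as appropriate for a heavy spectrum.

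LHCb finds~\cite{LHCb26}
\begin{equation}\label{Eq:LHCb}
{\rm BR}(B_s\to\mu^+\mu^-)=(3.25\pm0.29)\times10^{-9},\qquad {\rm BR}(B_d\to\mu^+\mu^-)=(1.14\pm0.42)\times10^{-10},
\end{equation}
to be compared with the SM values $(3.66\pm0.14)\times10^{-9}$ and $(1.03\pm0.05)\times10^{-10}$~\cite{BBS}. For $B_s$, the ratio is below $1.06$ at $2\sigma$. The width difference can raise the inferred $R_s$ by at most a factor $1.14$~\cite{DB}, and the lifetime dependence of the efficiency by about $10\%$~\cite{LHCb26}. We therefore take $R_s\le1.35$, and similarly $R_d\le2.0$. The SM amplitude for $B_d$ is $0.21$ in units of $|C_{\rm SM}|$, so $\sigma_{s\mu}\le2.17$ and $\sigma_{d\mu}\le0.52$.

The LFV modes have no SM amplitude. Their widths are proportional to $\sigma_{q\ell}^2f_{B_q}^2m_{B_q}^5(1-m_\ell^2/m_{B_q}^2)^2/(m_b+m_q)^2$. The $95\%$ C.L.\ limits for $B_s$ ($B_d$) are $4.2\,(1.4)\times10^{-5}$ in the $\tau\mu$ mode~\cite{taumu} and $7.2\,(1.3)\times10^{-9}$ in the $e\mu$ mode~\cite{emu}. They give $\sigma_{s\tau}\le130$, $\sigma_{d\tau}\le90$, $\sigma_{se}\le1.5$ and $\sigma_{de}\le0.8$. Equation~(\ref{Eq:kb}) becomes
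\begin{equation}\label{Eq:knum}
\kappa_e\le1.1\,\kappa_0,\qquad \kappa_\mu\le1.55\,\kappa_0,\qquad \kappa_\tau\le95\,\kappa_0 .
\end{equation}
In particular, $|(M_D)_{\mu\mu}-sm_\mu|\lesssim1.0~{\rm GeV}\times c^2\,(m_0/{\rm TeV})^2$.

The benchmark point of Ref.~\cite{AEK} has $m_H=545$~GeV and $\tan\beta=0.1$, and its Yukawa matrices give $(M_D)_{\mu\mu}=59$~GeV. For $m_0=m_H$ the limit is $0.29$~GeV, about $200$ times smaller. Evading it would require $m_0\simeq8$~TeV or $|P_0|\simeq400$, neither of which is possible with perturbative couplings.

We can now bound $\delta a_\mu$. The term $sm_\mu$ in Eq.~(\ref{Eq:kappa}) is of higher order and is dropped. For an aligned sector, we insert $|(M_D)_{\mu\mu}|=\kappa_\mu c^2m_0^2$ in the $\Phi_H$ and $f$ terms of Eq.~(\ref{Eq:aligned}), and $|(M_D)_{\mu\mu}|\le\theta_\mu M_\mu$ in the $\Phi_W$ term. Equations~(\ref{Eq:mH}) and~(\ref{Eq:loopb}) then yield
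\begin{equation}\label{Eq:main}
|\delta a_\mu|\le\frac{m_\mu\kappa_\mu}{16\pi^2}\,\frac{m_0^2}{m_H^2}\,sc\,\big(\alpha+cY^2\big)+\frac{9\,m_\mu m_W\,s\,\theta_\mu}{64\pi u^2}.
\end{equation}
For $m_0=m_H$, using $sc\le1/2$ and $sc^2\le0.385$, this is
\begin{equation}\label{Eq:mainnum}
|\delta a_\mu|\le\Big[3.5\,\alpha+2.7\,Y^2+0.64\,(10~{\rm TeV}/v_R)^2\Big]\times10^{-10}.
\end{equation}
The first two terms contain no new mass scale, so they cannot be enhanced by making the new particles light.

The scan of Ref.~\cite{AEK} has $\alpha\le0.05$ and $v_R\simeq10$~TeV, which for $m_0=m_H$ requires $|(M_D)_{\mu\mu}|\le2.6\,c$~GeV. Define $r^2=(M_D^\dagger M_D)_{\mu\mu}/|(M_D)_{\mu\mu}|^2$. That scan has $r=1/|U_{\mu3}|\simeq1.3$, and hence $Y\le0.02$. Equation~(\ref{Eq:aligned}) with $\Phi\le2$ then gives $|\delta a_\mu|\lesssim7\times10^{-11}$ over the whole scanned region, even without Eq.~(\ref{Eq:NU}).

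Equation~(\ref{Eq:main}) also implies a \emph{lower} limit on $m_H$ for a given $\delta a_\mu$. We substitute $\alpha=2cm_H^2/u^2$ and $Y=\sqrt2\,r\kappa_\mu cm_H^2/v$, and use $sc^4\le0.287$. For $m_0=m_H$ and $v_R\ge10$~TeV,
\begin{equation}\label{Eq:mass}
|\delta a_\mu|\le\bigg[0.64+5.3\Big(\frac{m_H}{10~{\rm TeV}}\Big)^2+0.68\,r^2\Big(\frac{m_H}{10~{\rm TeV}}\Big)^4\bigg]\times10^{-10}.
\end{equation}
For diagonal couplings ($r=1$), the values $\delta a_\mu=3.8\times10^{-10}$, $1.0\times10^{-9}$ and $2.5\times10^{-9}$ require $m_H\gtrsim7$, $12$ and $18$~TeV, respectively. For $r\le2$ the last limit is still above $14$~TeV.

A weaker bound holds without alignment. Since $M_D=\Theta M$, the first matrix element in Eq.~(\ref{Eq:master}) obeys $|[M_D\Phi]_{\mu\mu}|\le\theta_\mu\|M\Phi(M^2)\|$. The second equals $\sum_\ell[\Theta M^2f(M^2)\Theta^\dagger]_{\mu\ell}(M_D)_{\ell\mu}$, and $tf\le\frac12$ bounds each bracket by $\theta_\mu\theta_\ell/2$. Thus, for arbitrary $M_D$, $M_S$ and $V_R$,
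\begin{align}\label{Eq:general}
|\delta a_\mu|&\le\frac{m_\mu s\,\theta_\mu}{4\pi^2}\bigg[\frac{m_0^2}{2v^2}\sum_\ell\theta_\ell\kappa_\ell+\frac{3\pi(m_H+3m_W)}{16u^2}\bigg]\nonumber\\
&\lesssim s\bigg[10\Big(\frac{m_0}{\rm TeV}\Big)^2+\Big(2.7\,\frac{m_H}{\rm TeV}+0.64\Big)\Big(\frac{10~{\rm TeV}}{v_R}\Big)^2\bigg]\times10^{-10}.
\end{align}
For $m_0,m_H\le1$~TeV and $v_R\ge10$~TeV, no flavor structure gives more than $1.4\times10^{-9}$. For $m_0=m_H=545$~GeV and $\tan\beta=0.1$, the limit is $1.0\times10^{-10}$.

\section{\label{Sec:LFV}Lepton Flavor Violation Constraints and Benchmark Points}

We now show that the heavy region left open by Eq.~(\ref{Eq:mass}) contains solutions. Take $M_D$ and $M_S$ real, diagonal and invertible. The light states are then $\sqrt{1-\Theta^2}\,\nu_L-\Theta S_L$, and their mass matrix at first order in $\mu^s$ is $\Theta\mu^s\Theta$. Any light spectrum and mixing are reproduced by
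\begin{equation}\label{Eq:mus}
\mu^s=\Theta^{-1}U_{\rm PMNS}^*\,{\rm diag}(m_1,m_2,m_3)\,U_{\rm PMNS}^\dagger\,\Theta^{-1}.
\end{equation}
This way of fitting the oscillation data is taken from Ref.~\cite{AHMW} and was also used in Ref.~\cite{Hue26}. It needs no additional gauge symmetry. It makes $\delta a_\mu$ independent of the mass ordering, so the restriction to normal ordering found in Ref.~\cite{AEK} for diagonal $\mu^s$ does not arise.

For $\mu^s=0$ the three lepton flavors are separately conserved to all orders. Each insertion of $\mu^s$ changes total lepton number by two units. The amplitudes for $\ell\to\ell'\gamma$, $\ell\to3\ell'$, $\mu$-$e$ conversion and LFV meson, Higgs and $Z$ decays therefore contain at least two insertions. For the points below, $m_i\le0.1$~eV gives $\|\mu^s\|^2/M_\mu^2<3\times10^{-12}$, and these rates are negligible.

In the quark sector, we use the RQ decomposition $V^\dagger M_u=XV_R^\dagger$ to choose $V_R$ such that $X_{sd}=X_{bd}=X_{bs}=0$. For degenerate $H^0$ and $A$, the tree-level amplitudes for $K$, $B_d$ and $B_s$ mixing are proportional to $X_{ij}X_{ji}^*$ and vanish. Moreover, $G_{qb}=X_{qb}X_{bb}^*$ and $|X_{bb}|^2=G_{bb}$. Hence $X_{qb}=e^{i\omega}m_tV_{tq}^*$ up to corrections of order $m_c^2/m_t^2$, where $\omega$ is a free phase of $V_R$.

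Equation~(\ref{Eq:Leff}) now gives $S=-P$ and $|P|=\kappa_\mu/\kappa_0$ for $B_s\to\mu^+\mu^-$. We set $\kappa_\mu=\kappa_0$ and choose $\omega$ such that $P=-1$. Then $R_s=1$, and $R_d=1$ within a few percent. This point lies on the known circle of scalar coefficients that reproduce the SM rate~\cite{AGM}.

The $B_s$ decay then proceeds through the light mass eigenstate, with branching ratio $3.2\times10^{-9}$ and effective lifetime $1.43$~ps. The measured lifetime is $1.60\pm0.16$~ps~\cite{LHCb26}. Both predictions agree with the data at about $1\sigma$, including the efficiency correction to Eq.~(\ref{Eq:LHCb}).

Table~\ref{Tab:BP} lists three benchmark points (BPs). Their values of $\delta a_\mu$ follow from Eq.~(\ref{Eq:aligned}) and
\begin{equation}
m_H^2f=\frac{1-x^2+2x\ln x}{2(1-x)^3},\qquad \Phi_H=\frac12-x\,m_H^2f,\qquad x=\frac{M_\mu^2}{m_H^2},
\end{equation}
since $\Phi_W<0.003$ at these masses.

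\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|cccc|cc|c}
\hline\hline
 & $s$ & $v_R$ & $m_H$ & $M_\mu$ & $(M_D)_{\mu\mu}$ & $\alpha$ & $Y$ & $y^s$ & $10^4\theta_\mu^2$ & $\Phi$ & $m_H^2f$ & $\delta a_\mu$\\
\hline
BP1 & $0.6$ & $15$ & $16$ & $8$ & $-0.108$ & $1.8$ & $0.78$ & $0.75$ & $1.8$ & $0.43$ & $0.290$ & $3.9\times10^{-10}$\\
BP2 & $1/\sqrt2$ & $15$ & $25$ & $12.5$ & $-0.206$ & $3.9$ & $1.67$ & $1.18$ & $2.7$ & $0.43$ & $0.290$ & $1.0\times10^{-9}$\\
BP3 & $1/\sqrt2$ & $10$ & $28$ & $16$ & $-0.259$ & $11.1$ & $2.11$ & $2.26$ & $2.6$ & $0.41$ & $0.266$ & $2.4\times10^{-9}$\\
\hline\hline
\end{tabular}
\caption{\label{Tab:BP}BPs with $\kappa_\mu=\kappa_0$, valid for both neutrino mass orderings. Masses are in TeV. The three heavy neutrinos are degenerate, and $(M_D)_{ee}=(M_D)_{\tau\tau}=1$~GeV.}
\end{table}

All three points satisfy Eq.~(\ref{Eq:NU}) and have $|\delta a_e|<4\times10^{-14}$. BP1 gives the central value of Eq.~(\ref{Eq:data}) and BP2 its upper $1\sigma$ edge. BP3 gives the 2021 value, at the price of a quartic coupling close to $4\pi$.

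The term linear in $M_D$, which is absent from Ref.~\cite{AEK}, supplies $75$--$85\%$ of each result. Each point reaches about half of the right-hand side of Eq.~(\ref{Eq:main}) evaluated at $\kappa_\mu=1.55\,\kappa_0$. The constraints considered here therefore cannot strengthen that bound uniformly by more than about a factor of two.

We finally estimate the terms outside our calculation. One-loop terms of second order in $m_\mu$ are of size $m_\mu^2/(8\pi^2)$ times $Y^2/m_H^2$, $\theta_\mu^2/v^2$ or $1/v_R^2$, which is at most a few times $10^{-12}$ at the BPs. The two-loop top quark Barr--Zee diagram~\cite{Ilisie} has the leading-logarithmic magnitude
\begin{equation}
\frac{\alpha_{\rm em}m_\mu m_t^2}{3\pi^3v^2}\,s\,\kappa_\mu\ln^2\frac{m_H^2}{m_t^2}.
\end{equation}
It is controlled by the same $\kappa_\mu$ and amounts to $(1$--$2)\times10^{-10}$ at the BPs, so a precise fit should include it.

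\section{\label{Sec:concl}Conclusion}

We have obtained the chirally enhanced one-loop contribution to $a_\mu$ in the LRIS in closed form and bounded it by leptonic $B$ decays for every $V_R$. A sub-TeV second doublet cannot give $2.5\times10^{-9}$ through this contribution for any lepton flavor structure. For the textures used in earlier work, a contribution near $10^{-9}$ requires large couplings and a charged Higgs boson of order $10$~TeV or heavier. We have constructed such solutions for both neutrino mass orderings, with negligible LFV. They predict a $B_s\to\mu^+\mu^-$ effective lifetime of $1.43$~ps instead of the SM value of $1.62$~ps.

The solutions rely on a tuned scalar amplitude in $B_s\to\mu^+\mu^-$ and are not a global fit. We have not analyzed loop-induced meson mixing, radiative $B$ decays, rare kaon decays or hadronic electric dipole moments. These observables could constrain the BPs, but cannot weaken the upper bounds. The bounds do not cover neutral scalar loops proportional to $m_\mu m_\tau$, which can arise when $M_D$ has $\mu$--$\tau$ entries and $H^0$ and $A$ are not degenerate.

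\end{document}
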